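\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\def\F{{\mathbb F}}
\def\Fb{{\overline{\mathbb F}}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Subexponential thresholds for Tur\'an and Zarankiewicz numbers of complete $r$-partite hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Erd{\H o}s proved that an $r$-uniform hypergraph on $n$ vertices with no copy of $K^{(r)}_{s_1,\dots,s_{r-1},t}$ has $O(n^{r-1/S})$ edges, where $S=s_1\cdots s_{r-1}$.
The best general constructions attaining this bound need $t$ to be exponential in $S$.
We show that $\ex(n,K^{(r)}_{2,\dots,2,t})=\Theta(n^{r-1/2^{r-1}})$ as soon as $t>9^{(1+o(1))\sqrt{2S\log_2 S}}$, where $S=2^{r-1}$.
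In the Zarankiewicz setting we show that the bound of Erd{\H o}s is tight for arbitrary $s_1,\dots,s_{r-1}\ge 2$ as soon as $t>9^{(1+o(1))\sqrt{\sigma S}}$, where $\sigma=s_1+\dots+s_{r-1}$.
We also prove that, for a natural class of algebraic constructions, B\'ezout's theorem cannot give a threshold below $2^{\Omega(\sqrt{\sigma S})}$.
\end{abstract}

\section{Introduction}

\subsection{Tur\'an and Zarankiewicz numbers of complete \texorpdfstring{$r$}{r}-partite hypergraphs}

We regard an \textit{$r$-partite hypergraph} with parts $V_1,\dots,V_r$ as a subset of $V_1\times\dots\times V_r$.
The whole product with $|V_i|=s_i$ is the \textit{complete} $r$-partite hypergraph $K=K^{(r)}_{s_1,\dots,s_r}$.
Its \textit{Tur\'an number} $\ex(n,K)$ is the largest size of a $K$-free $r$-uniform hypergraph with $n$ vertices.
An \textit{ordered copy} of $K$ in an $r$-partite hypergraph is a set of edges $A_1\times\dots\times A_r$ with $A_i\subseteq V_i$ and $|A_i|=s_i$.
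The \textit{Zarankiewicz number} $z(n,K)$ is the largest size of an $r$-partite hypergraph that has $n$ vertices in each part and no ordered copy of $K$.

Throughout, $r\ge2$ and $s_1,\dots,s_{r-1}\ge 2$, the last part has size $t$, and
\[
S=s_1\cdots s_{r-1},\qquad \sigma=s_1+\dots+s_{r-1}.
\]
Note that $\sigma\le S$.
For $K=K^{(r)}_{s_1,\dots,s_{r-1},t}$, the counting argument of Erd{\H o}s~\cite{Erdos} gives
\begin{equation}\label{eq:Erdos}
\ex(n,K)\le z(n,K)=O\left(n^{r-\frac1S}\right).
\end{equation}
Indeed, for the first inequality one lists each edge in all $r!$ orders.
For the second, Jensen's inequality shows that an $r$-partite hypergraph with $pn^r$ edges admits at least $p^Sn^{\sigma+1}$ part-preserving homomorphisms from $K^{(r)}_{s_1,\dots,s_{r-1},1}$.
At most $\sigma^2n^\sigma$ of them are not injective, and without an ordered copy of $K$ at most $(t-1)n^\sigma$ are injective.

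Mubayi~\cite{Mubayi02} conjectured that $\ex(n,K)=\Theta(n^{r-1/S})$ whenever $t\ge\max s_i$.
Ma, Yuan and Zhang~\cite{MYZ} proved this for all sufficiently large $t$, and the problem since then has been to lower the threshold on $t$.
Pohoata and Zakharov~\cite{PZ} reached $t>((r-1)(S-1))!$ by generalizing the norm graphs of~\cite{KRS,ARS}.
Bukh~\cite{Bukh24} obtained an exponential threshold for graphs, and Chen, Liu, Yang and Ye~\cite{CLYY} extended it to every fixed $r$ (see also Mubayi~\cite{Mubayi25}).
Their conditions are
\begin{equation}\label{eq:known}
t>9^{(1+o(1))S}\quad\text{for }\ex(n,K),\qquad\qquad t>3^{(1+o(1))S}\quad\text{for }z(n,K).
\end{equation}

The case $K^{(r)}_{2,\dots,2}$ is the \textit{Erd{\H o}s box problem}.
Here Conlon, Pohoata and Zakharov~\cite{CPZ} proved the lower bound $\Omega(n^{r-1/d})$ with $d=\lceil (2^r-1)/r\rceil$, and Gordeev~\cite{Gordeev} used the Combinatorial Nullstellensatz to give an explicit construction with $d=r$.
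Menezes recently attained the conjectured value $d=4$ for $r=3$~\cite{Men3}, and $d=5$ for $r=4$~\cite{Men4}.
For large $r$, the conjectured value $d=2^{r-1}$ was known only after stretching one side of the box to the length given by~\eqref{eq:known}.

We replace the exponent $S$ in~\eqref{eq:known} by a constant multiple of $\sqrt{\sigma S}$, for boxes with one long side in the Tur\'an problem and for all part sizes in the Zarankiewicz problem.
Theorems~\ref{thm:Turan} and~\ref{thm:Zar} state that
\begin{align}
\ex(n,K^{(r)}_{2,\dots,2,t})&=\Theta\left(n^{r-\frac1{2^{r-1}}}\right)&&\text{if }\ t>9^{(1+o(1))\sqrt{r2^r}},\label{eq:newT}\\
z(n,K^{(r)}_{s_1,\dots,s_{r-1},t})&=\Theta\left(n^{r-\frac1S}\right)&&\text{if }\ t>9^{(1+o(1))\sqrt{\sigma S}},\label{eq:newZ}
\end{align}
where $o(1)\to0$ as $S\to\infty$, uniformly in $r$.
In~\eqref{eq:newT} the logarithm of the threshold drops from order $2^r$ to order $\sqrt r\,2^{r/2}$.
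In~\eqref{eq:newZ}, with $r\ge3$ fixed and all $s_i$ equal to $s$, it drops from order $s^{r-1}$ to order $s^{r/2}$.
In general, the threshold in~\eqref{eq:newZ} is $e^{o(S)}$ whenever $r$, or the second largest of $s_1,\dots,s_{r-1}$, tends to infinity.
We do not improve the bounds for the box problem itself, which remains open for $r\ge4$.

\subsection{B\'ezout's inequality and random polynomials}

Let $\Fb$ be the algebraic closure of $\F_q$.
We write $Z(f_1,\dots,f_m)$ for the set of common zeros of polynomials $f_1,\dots,f_m$ in $\Fb^N$, and call such sets \textit{varieties}.
The \textit{degree} of a variety is the sum of the degrees of all its irreducible components, so the degree of a finite variety is its cardinality.
We use the following form of B\'ezout's theorem (see Theorem~1 in~\cite{Heintz}).

\begin{theorem}[B\'ezout's inequality]\label{thm:Bezout}
If $X$ is a variety and $g$ is a polynomial of degree at most $D$, where $D\ge1$, then $\deg(X\cap Z(g))\le D\deg X$.
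\end{theorem}

The second tool is a standard part of the random algebraic method (see~\cite{Bukh24,Conlon}).
We include its proof.

\begin{lemma}\label{lm:cut}
Let $X\subseteq\Fb^N$ be a variety with $\dim X\le j$, where $j\ge1$.
Let $g\in\F_q[x_1,\dots,x_N]$ be a uniformly random polynomial of degree at most $D$.
Then
\[
\Pr\big[\dim(X\cap Z(g))>j-1\big]\le \deg X\cdot q^{-\binom{D+j}{j}}.
\]
\end{lemma}
\begin{proof}
The event requires $g$ to vanish on one of the at most $\deg X$ components $Y$ of $X$ of dimension $j$.
Some $j$ coordinates are algebraically independent on $Y$.
Fix all coefficients of $g$ except those of the $\binom{D+j}{j}$ monomials in these coordinates.
At most one choice of the remaining coefficients makes $g$ vanish on $Y$, since the difference of two such choices would be an algebraic relation between the coordinates.
\end{proof}

In~\cite{Bukh24,CLYY} the common neighbours of a copy of $K^{(r-1)}_{s_1,\dots,s_{r-1}}$ are the solutions of $S$ random cubic equations, so the B\'ezout bound is at least $3^S$.
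Linear equations would cost nothing in that bound, but they are too often dependent.
Our starting point is that they are never \textit{very} dependent.
A random square matrix has corank $\delta$ with probability about $q^{-\delta^2}$, so among the $q^{\sigma S}$ systems we must control, the corank does not exceed $\sqrt{\sigma S}$.
A defect of this size can be repaired by making the equations non-linear in only about $\sqrt{\sigma S}$ of the variables.

\section{The framework}\label{sec:framework}

For a positive integer $B$ put
\[
c=\lfloor\sqrt B\rfloor,\qquad \rho=\lfloor(6B)^{1/3}\rfloor,\qquad a=c+\rho,\qquad \tau(B)=9^{c}(3B)^{\rho}.
\]
Since $\rho\log(3B)=o(\sqrt B)$, we have
\begin{equation}\label{eq:tau}
\tau(B)=9^{(1+o(1))\sqrt B}\qquad\text{as }B\to\infty.
\end{equation}
Let $D_j=B$ for $1\le j\le\rho$, and $D_j=3$ for $\rho<j\le a$.
Then
\begin{equation}\label{eq:D}
\binom{D_j+j}{j}\ge B+1\qquad\text{for all }1\le j\le a.
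\end{equation}
This is clear for $j\le\rho$, and for $j>\rho$ it follows from $\binom{j+3}{3}>j^3/6>B$.

We work with $a+S$ variables $u=(u_1,\dots,u_a)$ and $v=(v_1,\dots,v_S)$, and with the vector space
\[
W=\big\{\,p(u)+\lambda_1v_1+\dots+\lambda_Sv_S\ \big|\ p\in\F_q[u],\ \deg p\le3,\ \lambda_1,\dots,\lambda_S\in\F_q\,\big\}.
\]
It contains all affine functions of $(u,v)$.
Implied constants below may depend on $r$, $S$ and $B$, but not on $q$.

The main step is to show that $S$ random equations from $W$ lower the dimension by the full amount $S$, except with very small probability.

\begin{lemma}\label{lm:flat}
If $f_1,\dots,f_S\in W$ are independent and uniformly random, then
\[
\Pr\big[\dim Z(f_1,\dots,f_S)>a\big]=O(q^{-B-1}).
\]
\end{lemma}
\begin{proof}
Write the system as $P(u)+Mv=0$.
Here $M$ is a uniformly random $S\times S$ matrix over $\F_q$, and $P$ is a uniformly random column of $S$ polynomials of degree at most $3$, independent of $M$.
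Let $\delta=S-\rank M$.

We first bound the probability that $\delta>c$; we may assume $c<S$.
The space $\F_q^S$ has $O(q^{(c+1)(S-c-1)})$ subspaces of dimension $c+1$, and each lies in $\ker M$ with probability $q^{-(c+1)S}$.
Hence
\[
\Pr[\delta>c]=O(q^{-(c+1)^2})=O(q^{-B-1}).
\]

Now fix $M$ with $\delta\le c$.
Choose an invertible matrix $T$ over $\F_q$ such that the first $S-\delta$ rows of $TM$ are linearly independent and the last $\delta$ rows are zero.
The column $TP$ is again uniformly random.
So the last $\delta$ equations of the equivalent system $TP(u)+TMv=0$ have the form
\[
h_1(u)=\dots=h_\delta(u)=0,
\]
where the $h_i$ are independent uniformly random polynomials of degree at most $3$.

Impose these equations on $\Fb^a$ one at a time, applying Lemma~\ref{lm:cut} to $h_i$ with $j=a-i+1$.
Since $i\le c$, we have $j>\rho$, and so $\binom{3+j}{j}\ge B+1$ by~\eqref{eq:D}.
All varieties arising here have degree at most $3^c$.
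Thus, with probability $1-O(q^{-B-1})$, the variety $Z(h_1,\dots,h_\delta)\subseteq\Fb^a$ has dimension at most $a-\delta$.
For each of its points $u$, the first $S-\delta$ equations confine $v$ to an affine subspace of dimension $\delta$.
Therefore $\dim Z(f_1,\dots,f_S)\le(a-\delta)+\delta=a$.
\end{proof}

Following Bukh~\cite{Bukh24}, we remove the remaining $a$ dimensions by further random equations.
A \textit{random slice} is a tuple $g=(g_1,\dots,g_a)$ of independent polynomials, where $g_j$ is uniformly random among the polynomials in $\F_q[u,v]$ of degree at most $D_j$.

\begin{lemma}\label{lm:few}
Let $f_1,\dots,f_S\in W$ be independent and uniformly random, and let $g$ be a random slice independent of them.
Then
\[
\Pr\big[\,|Z(f_1,\dots,f_S,g_1,\dots,g_a)|>\tau(B)\,\big]=O(q^{-B-1}).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lm:flat}, we may fix $f_1,\dots,f_S$ with $\dim Z(f_1,\dots,f_S)\le a$.
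Impose $g_a,g_{a-1},\dots,g_1$ in this order.
By Theorem~\ref{thm:Bezout}, the degrees of the resulting varieties are bounded independently of $q$.
By Lemma~\ref{lm:cut} and~\eqref{eq:D}, the polynomial $g_j$ lowers the bound on the dimension from $j$ to $j-1$, except with probability $O(q^{-B-1})$.
So $X=Z(f_1,\dots,f_S,g_1,\dots,g_a)$ is finite with probability $1-O(q^{-B-1})$.

It remains to show that $|X|\le\tau(B)$ whenever $X$ is finite.
Let $\nu$ map $(u,v)$ to the list of all monomials in $u$ of degrees $1$, $2$ and $3$, followed by $v_1,\dots,v_S$.
This map is injective.
Its image $Y$ is the product of $\Fb^S$ with an affine chart of the cubic Veronese variety of dimension $a$, so $\deg Y=3^a$.
In the new coordinates each $f_i$ has degree at most $1$, and each $g_j$ still has degree at most $D_j$.
These equations cut $\nu(X)$ out of $Y$, so Theorem~\ref{thm:Bezout} gives
\[
|X|\le 3^a D_1\cdots D_a=3^{c+\rho}\cdot B^\rho\cdot 3^c=\tau(B).\qedhere
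\]
\end{proof}

\section{Construction}\label{sec:construction}

From now on $B=\sigma S$.
Let $U_1,\dots,U_{r-1}$ be vector spaces of functions $\F_q^{a+S}\to\F_q$ such that
\begin{equation}\label{eq:interp}
\text{$U_i$ contains the affine functions, and every function on $s_i$ points extends to an element of $U_i$.}
\end{equation}
Choose independently $r$ random slices $g^{(1)},\dots,g^{(r)}$ and a uniformly random element
\[
F\in U_1\otimes\dots\otimes U_{r-1}\otimes W,
\]
viewed as a function of $r$ points of $\F_q^{a+S}$.
Let $V_i$ be the set of common zeros of $g^{(i)}$ in $\F_q^{a+S}$.
Treating the sets $V_i$ as disjoint, define the $r$-partite hypergraph
\[
H=\{(x_1,\dots,x_r)\in V_1\times\dots\times V_r\ |\ F(x_1,\dots,x_r)=0\}.
\]

\begin{lemma}\label{lm:construction}
With probability $1-O(1/q)$ the following statements hold.
\begin{enumerate}
\item[(i)] $q^S/2\le|V_i|\le2q^S$ for every $i$.
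\item[(ii)] $H$ has at least $2^{-r-1}q^{rS-1}$ edges.
\item[(iii)] $H$ has no ordered copy of $K^{(r)}_{s_1,\dots,s_{r-1},t}$ with $t>\tau(\sigma S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Chebyshev's inequality, a sum of pairwise independent indicators with mean $\mu$ lies between $\mu/2$ and $2\mu$ with probability at least $1-4/\mu$.
The values of a random slice at two distinct points are independent and uniform in $\F_q^a$.
So $|V_i|$ is such a sum with $\mu=q^S$, which gives~(i).

Fix $V_1,\dots,V_r$ satisfying~(i).
The space from which $F$ is drawn contains all affine functions of $(x_1,\dots,x_r)$, so the values of $F$ are uniform and pairwise independent.
Hence $|H|$ is also such a sum, with $\mu\ge2^{-r}q^{rS-1}$.
This gives~(ii).

For~(iii), fix only $V_1,\dots,V_{r-1}$, each of size at most $2q^S$; this does not affect the distribution of $F$ and $g^{(r)}$.
Take sets $A_i\subseteq V_i$ with $|A_i|=s_i$, and let $A=A_1\times\dots\times A_{r-1}$.
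The linear map
\[
F\mapsto\big(F(x,\cdot)\big)_{x\in A}\in W^A
\]
is the tensor product of the restriction maps $U_i\to\F_q^{A_i}$ and the identity map of $W$.
By~\eqref{eq:interp} it is surjective.
Thus the $S$ polynomials $F(x,\cdot)$, $x\in A$, are independent and uniform in $W$.
Every $y\in V_r$ with $A\times\{y\}\subseteq H$ is a common zero of these polynomials and of $g^{(r)}$.
By Lemma~\ref{lm:few}, the probability that there are more than $\tau(B)$ such $y$ is $O(q^{-B-1})$.
There are at most $(2q^S)^\sigma=O(q^B)$ choices of $A$, and the union bound gives~(iii).
\end{proof}

In view of~\eqref{eq:tau}, the next two theorems imply~\eqref{eq:newT} and~\eqref{eq:newZ}.

\begin{theorem}\label{thm:Turan}
Let $r\ge2$ and $t>\tau\big((r-1)2^r\big)$. Then
\[
\ex(n,K^{(r)}_{2,\dots,2,t})=\Theta\left(n^{r-\frac1{2^{r-1}}}\right).
\]
\end{theorem}
\begin{proof}
The upper bound is~\eqref{eq:Erdos}.
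Here $S=2^{r-1}$ and $\sigma S=(r-1)2^r$.
An affine function can take any prescribed values at two points, so $U_1=\dots=U_{r-1}=W$ satisfies~\eqref{eq:interp}.
With this choice the distribution of $H$ is invariant under permutations of its parts.
Apply Lemma~\ref{lm:construction} with each part in turn playing the role of $V_r$.
For large $q$ we obtain a hypergraph $H$ that satisfies (i) and~(ii) and contains no product $A_1\times\dots\times A_r$ in which one factor has size $t$ and the others have size $2$.

Consider any copy of $K^{(r)}_{2,\dots,2,t}$ in $H$.
Two vertices from different parts of the copy share an edge, so they lie in different parts of $H$.
Both hypergraphs have $r$ parts, so the copy is a product of the kind just excluded.
Hence $H$ is $K^{(r)}_{2,\dots,2,t}$-free.

Given a large $n$, let $q$ be the largest power of $2$ with $2rq^S\le n$, and add isolated vertices to $H$.
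The result has $n$ vertices and $\Omega(q^{rS-1})=\Omega(n^{r-1/S})$ edges.
\end{proof}

\begin{theorem}\label{thm:Zar}
Let $r\ge2$, $s_1,\dots,s_{r-1}\ge2$ and $t>\tau(\sigma S)$. Then
\[
z(n,K^{(r)}_{s_1,\dots,s_{r-1},t})=\Theta\left(n^{r-\frac1S}\right).
\]
\end{theorem}
\begin{proof}
The upper bound is again~\eqref{eq:Erdos}.
Let each $U_i$ be the space of all functions $\F_q^{a+S}\to\F_q$, so that~\eqref{eq:interp} holds.
Let $q$ be the largest power of $2$ with $2q^S\le n$.
Take a hypergraph given by Lemma~\ref{lm:construction} and enlarge each part to size $n$ with isolated vertices.
\end{proof}

\section{A limitation}\label{sec:limit}

The order $\sqrt{\sigma S}$ cannot be lowered by any construction that uses a single form on projective varieties, has finite common neighbourhoods over the algebraic closure, and bounds their size by B\'ezout's theorem.
The reason is that an isolated solution at which the Jacobian has corank $\delta$ has multiplicity at least $2^\delta$, while such a corank is a condition of codimension only $\delta^2$.
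The relation between multiplicity and codimension was studied by Pukhlikov~\cite{Pukhlikov}.

\begin{theorem}\label{thm:limit}
Let $\sigma\ge6$.
Let $X_1,\dots,X_r$ be irreducible projective varieties of dimension $S$ over an algebraically closed field, and let $F$ be a multihomogeneous form of degree $d_i\ge1$ in the coordinates of $X_i$.
Suppose that for all $A_i\subseteq X_i$ with $|A_i|=s_i$, $i<r$, the $S$ forms $F(x,\cdot)$, $x\in A_1\times\dots\times A_{r-1}$, have finitely many common zeros on $X_r$.
Then the B\'ezout bound for the number of these zeros satisfies
\[
d_r^S\deg X_r\ge2^{\delta},\qquad\text{where }\ \delta=\big\lfloor\sqrt{(\sigma/2-3)S}\,\big\rfloor.
\]
\end{theorem}
\begin{proof}
We may assume $\delta\ge1$; also $\delta\le S$ since $\sigma\le S$.
Put $m=\lfloor(S-1)/2\rfloor$.
Let $w$ and $e$ range over the $\sigma$ vertices and the $S$ edges of $K^{(r-1)}_{s_1,\dots,s_{r-1}}$, and let $i(w)$ be the index of the part containing $w$.
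For each $w$ let $Y_w$ be a component of a general $m$-dimensional linear section of $X_{i(w)}$.
Since $2m<S$, the varieties $Y_w$ belonging to one part are pairwise disjoint.
So every point of $Y=\prod_wY_w$ determines sets $A_1,\dots,A_{r-1}$ as in the statement.
Let $h_w$ be the pullback to $Y$ of the hyperplane class of $Y_w$.

Fix a smooth point $x_0\in X_r$ and an affine chart around it.
The values at $x_0$ of the $S$ forms define a section $\psi$ of a direct sum $E$ of $S$ line bundles on $Y$, whose first Chern classes are
\[
\ell_e=\sum_{w\in e}d_{i(w)}h_w .
\]
Their differentials at $x_0$ define a map $\varphi\colon T_{x_0}X_r\otimes\mathcal O_Y\to E$ between bundles of rank $S$.
We claim that at some point of $Y$ we have $\psi=0$ and $\rank\varphi\le S-\delta$.

Suppose not.
The class $c_S(E)\cap[Y]$ is represented by a cycle on the zero locus of $\psi$ \cite[Proposition~14.1]{Fulton}.
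Let $\Delta=\det(c_{\delta+j-i}(E))_{1\le i,j\le\delta}$.
By the Thom--Porteous formula~\cite[Theorem~14.4]{Fulton}, for each irreducible subvariety $Y'\subseteq Y$ the class $\Delta\cap[Y']$ is represented by a cycle on the locus in $Y'$ where $\rank\varphi\le S-\delta$.
That locus is empty if $\psi$ vanishes on $Y'$, so
\begin{equation}\label{eq:zero}
\Delta\, c_S(E)\cap[Y]=0.
\end{equation}

On the other hand, $c_S(E)=\prod_e\ell_e$, and $\Delta$ is the Schur polynomial of the $\delta\times\delta$ square evaluated at the $\ell_e$.
This Schur polynomial has non-negative coefficients.
By the dominance criterion for Kostka numbers, it contains every monomial $\prod_e\ell_e^{\mu_e}$ with $\sum_e\mu_e=\delta^2$ and all $\mu_e\le\delta$.
Choose such a monomial with all $\mu_e\le\lceil\delta^2/S\rceil$.
Let each edge $e$ share $\mu_e+1$ units among its vertices, giving the proportion $s_i/\sigma$ to its vertex in part $i$.
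A vertex in part $i$ lies in $S/s_i$ edges, so it receives at most
\[
\frac{(\lceil\delta^2/S\rceil+1)S}{\sigma}\le\frac{\delta^2+2S}{\sigma}\le\frac S2-\frac S\sigma\le m
\]
units.
By the integrality theorem for flows, there is also an integral sharing in which each vertex $w$ receives $b_w\le m$ units.
Thus $\Delta\,c_S(E)$ is a polynomial in the $h_w$ with non-negative coefficients that contains $\prod_wh_w^{b_w}$.
After multiplication by $\prod_wh_w^{m-b_w}$, its degree on $Y$ is at least $\prod_w\deg Y_w>0$.
This contradicts~\eqref{eq:zero} and proves the claim.

At the point given by the claim, the $S$ forms have finitely many common zeros on $X_r$, and $x_0$ is one of them.
After an invertible linear change of the forms, $\delta$ of them vanish on $X_r$ to order at least two at $x_0$.
The intersection multiplicity at $x_0$ is at least the product of the orders of vanishing~\cite[Section~12.4]{Fulton}, so it is at least $2^\delta$.
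By B\'ezout's theorem, the multiplicities of all the common zeros add up to $d_r^S\deg X_r$.
\end{proof}

\section{Concluding remarks}

The overall scheme of Sections~\ref{sec:framework} and~\ref{sec:construction}, with random equations, a common slice and a B\'ezout bound, is due to Bukh~\cite{Bukh24}.
Its tensor product form is that of Chen, Liu, Yang and Ye~\cite{CLYY}, and fully independent polynomials were used for the Zarankiewicz problem by Conlon~\cite{Conlon}.
The new ingredients are the space $W$ and Lemma~\ref{lm:flat}.

We have not obtained the Tur\'an analogue of Theorem~\ref{thm:Zar} when some $s_i\ge3$.
To exclude the long side from every part we need $U_i=W$ for all $i$.
But the functions in $W$ are affine on each line along which $u$ is constant, so~\eqref{eq:interp} fails for three points.

Theorem~\ref{thm:limit} does not apply to constructions that rely on deleting a subvariety, or on the absence of rational points on a non-empty variety.
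The solution of the three-dimensional box problem in~\cite{Men3} is of the latter kind.
It would be interesting to know whether such ideas can bring the threshold in Theorem~\ref{thm:Turan} down to $2^{O(r)}$.

\end{document}
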